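\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{defin}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{convention}{Convention}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\title{A PDE System for Biological Network Formation:\\ the Full Range of Relaxation Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We determine the relaxation exponents $\gamma$ for which the Hu--Cai model of biological transport networks can be solved in the energy space. Haskovec, Markowich, Perthame and Schlottbom constructed global weak solutions for $\gamma\ge1/2$. We prove that in dimensions $d\le3$ they exist for every $\gamma>0$, and that for $\gamma\le0$ no nonzero initial datum admits a weak solution, even for a short time. For $0<\gamma<1/2$ the relaxation term is unbounded near the zeros of the conductance. We show that it is integrable and that the equation holds in the sense of distributions, with no additional measure on the zero set. We also prove the conjecture of the same authors that their solutions for $\gamma=1/2$ are slow solutions, and we show that weak solutions are unique if $\gamma\ge1/2$ and $d\le2$.

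\medskip
\noindent{\bf Math. Class. No.:} 35K55; 35K67; 35D30; 92C42

\tableofcontents

\section{Introduction}

The continuum version of the network adaptation model of Hu and Cai \cite{HC} couples a scalar pressure $p$ to a conductance vector $m\in\R^d$ through
\begin{align}
-\nabla\cdot[(I+m\otimes m)\nabla p]&=S,\label{eq1}\\
\partial_tm-D^2\Delta m-c^2(m\cdot\nabla p)\nabla p+g(m)&=0.\label{eq2}
\end{align}
Here $D>0$ is the diffusivity, $c>0$ is the activation parameter, $S\in L^2(\Omega)$ is a time-independent source, and
\[
g(m):=|m|^{2(\gamma-1)}m\quad\text{for }m\ne0,\qquad g(0):=0,
\]
is the relaxation term. We work on a smooth bounded domain $\Omega\subset\R^d$, $d\le3$, with
\begin{equation}\label{bc}
m=0,\quad p=0\quad\text{on }\partial\Omega,\qquad m(0)=m^0\quad\text{in }\Omega .
\end{equation}
Let $p[m]$ denote the solution of \eqref{eq1} for a given $m$. For $\gamma>0$ the system is formally the $L^2$-gradient flow of
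\[
\E(m):=\frac12\int_\Omega\Big(D^2|\nabla m|^2+\frac1\gamma|m|^{2\gamma}+c^2(m\cdot\nabla p[m])^2+c^2|\nabla p[m]|^2\Big)dx .
\]

\begin{defin}\label{def}
A weak solution on $(0,T)$, $0<T\le\infty$, is a pair $(m,p)$ with
\begin{gather*}
m,\,p\in L^\infty(0,T;H^1_0(\Omega)),\qquad \partial_tm\in L^2(\Omega\times(0,T)),\\
m\cdot\nabla p\in L^\infty(0,T;L^2(\Omega)),\qquad g(m)\in L^1_{\rm loc}(\Omega\times(0,T)),
\end{gather*}
which satisfies \eqref{eq1}--\eqref{eq2} in the sense of distributions and $m(0)=m^0$.
\end{defin}

The earlier results closest to ours are the following.
\begin{itemize}
\item Global weak solutions were constructed for $\gamma\ge1$ in \cite{HMP} and for $\gamma\ge1/2$ in \cite[Theorem 1]{HMPS}. At $\gamma=1/2$ the latter result concerns a differential inclusion, and \cite[Section 2]{HMPS} conjectures that the solution is \emph{slow}, that is, solves \eqref{eq2} itself.
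\item For $-1\le\gamma<1/2$, small sources and Neumann conditions in 1d, $m$ reaches zero in finite time \cite[Section 3.1]{HMPS}. This is treated there as the end of the evolution. We know of no existence theorem for \eqref{eq1}--\eqref{bc} with $\gamma<1/2$.
\item For $\gamma>1/2$, Liu and Xu \cite{LX} proved partial regularity, and Xu \cite{Xu18,Xu20,Xu23} developed the regularity theory in 2d.
\item Carrillo, Li and Xie \cite{CLX} proved uniqueness of classical solutions in 2d for $\gamma\ge1$, $S\in H^2(\Omega)$ and large $D$.
\end{itemize}
In this paper we prove:
\begin{itemize}
\item Existence of global weak solutions for all $\gamma>0$, with no further assumption on the data (Section \ref{S:ex}).
\item The slow solution conjecture for $\gamma=1/2$, and nonexistence for $\gamma\le0$, so that the range $\gamma>0$ is optimal (Section \ref{S:crit}).
\item Uniqueness and $L^2$-stability of all weak solutions for $\gamma\ge1/2$ and $d\le2$ (Section \ref{S:un}).
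\end{itemize}
We do not settle uniqueness or full regularity in 3d.

For $S=0$, $0<\gamma<1/2$ and $m=(u,0,\dots,0)$ with $u\ge0$, equation \eqref{eq2} is the quenching equation $\partial_tu-D^2\Delta u=-u^{2\gamma-1}\chi_{\{u>0\}}$. Its existence theory \cite{Ph,DDS} rests on the sign of $u$, on comparison, and on a pointwise gradient bound. These are not available here, since $m$ is a vector and the activation term is a priori only integrable. Regularizations of $g(m)$ are easily bounded in $L^1$, but their limit could contain a measure carried by $\{m=0\}$. Excluding this measure is the main task. We show that it does not charge the points at which local averages of $|m|^2$ are unbounded. Near every other point we factor out the activation term and prove a uniform $C^{1,\alpha}$ estimate with the optimal exponent $\alpha=\gamma/(1-\gamma)$. This exponent is known for minimizers of the corresponding elliptic functional \cite{GG}. Our estimate requires neither minimality nor a sign.

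\subsection{Scaling and notation}
Replacing $x$ by $x/D$, $p$ by $cp/D$ and $S$ by $cDS$, we assume in all proofs that $D=c=1$. We write
\[
a:=m\cdot\nabla p,\qquad F:=a\nabla p .
\]

\begin{convention}
Points of $\R^{d+1}$ are denoted by $z=(x,t)$, with $|z|_*:=|x|+|t|^{1/2}$ and $Q_r(z):=B_r(x)\times(t-r^2,t+r^2)$. The symbol $\nabla$ refers to $x$ only. The heat kernel $\Gamma$ is extended by zero to $t\le0$. The letter $C$ denotes constants that may change from line to line.
\end{convention}

\section{Existence of global weak solutions for $\gamma>0$}\label{S:ex}

\begin{theorem}[Extension of Theorem 1 of \cite{HMPS}]\label{thm:ex}
Let $\gamma>0$, $S\in L^2(\Omega)$ and $m^0\in H^1_0(\Omega)^d\cap L^{2\gamma}(\Omega)^d$. Then \eqref{eq1}--\eqref{bc} has a weak solution on $(0,\infty)$ such that $g(m)\in L^1(\Omega\times(0,T))$ for every $T<\infty$ and
\begin{equation}\label{enineq}
\E(m(t))+\int_0^t\!\!\int_\Omega|\partial_tm|^2\le\E(m^0)\qquad\text{for all }t\ge0 .
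\end{equation}
\end{theorem}

For $\gamma>1/2$ this is \cite[Theorem 1]{HMPS}. For $\gamma=1/2$ it follows from that result and Theorem \ref{thm:slow} below. From Section \ref{S:reg} to the end of Section \ref{S:ex} we therefore assume $0<\gamma<1/2$.

\subsection{The Poisson equation}
For $b\in L^2(\Omega)^d$, let $X_b$ be the Hilbert space of all $q\in H^1_0(\Omega)$ with $b\cdot\nabla q\in L^2(\Omega)$, normed by $\|q\|_b^2=\int|\nabla q|^2+(b\cdot\nabla q)^2$. Let $p[b]\in X_b$ be the Riesz representative of $q\mapsto\int Sq$.

\begin{lemma}\label{lem:p}
\begin{enumerate}
\item[(i)] We have $\|p[b]\|_b+\|p[b]\|_{L^\infty}\le C\|S\|_{L^2}$ with $C$ independent of $b$. On a ball of radius $r$, the $L^\infty$ bound is $Cr^{2-d/2}\|S\|_{L^2}$.
\item[(ii)] If $m\in H^1_0(\Omega)^d$, then $C_c^\infty(\Omega)$ is dense in $X_m$. Hence $p[m]$ is the only distributional solution of \eqref{eq1} in $X_m$.
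\item[(iii)] Let $b_k\to m$ and $S_k\to S$ in $L^2$, with $m\in H^1_0(\Omega)^d$, and let $p_k$ be the corresponding pressures. Then $\nabla p_k\to\nabla p[m]$ and $b_k\cdot\nabla p_k\to m\cdot\nabla p[m]$ in $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from Poincar\'e's inequality, Stampacchia's truncation argument and scaling. Only $I+b\otimes b\ge I$ and $2>d/2$ are used; cf.\ \cite{LX}.

(ii) By truncation it suffices to approximate a bounded $q\in X_m$. Choose cut-offs $0\le\zeta_k\le1$ with
\begin{equation}\label{cut}
\zeta_k\in C_c^\infty(\Omega),\qquad \zeta_k=1\ \text{ where }\dist(\cdot,\partial\Omega)>1/k,\qquad|\nabla\zeta_k|\le C/\dist(\cdot,\partial\Omega).
\end{equation}
Hardy's inequality for $q$ and $m$ gives $\zeta_kq\to q$ in $X_m$, so we may assume that $q$ has compact support. For a standard mollifier $\rho_\delta$, the DiPerna--Lions commutator \cite{DL} is
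\[
m\cdot\nabla(q*\rho_\delta)-(m\cdot\nabla q)*\rho_\delta=\int q(y)\big[(m(x)-m(y))\cdot\nabla\rho_\delta(x-y)+\nabla\!\cdot m(y)\,\rho_\delta(x-y)\big]dy .
\]
Its $L^2$ norm is at most $C\|q\|_{L^\infty}\|\nabla m\|_{L^2}$. It tends to zero for smooth $m$, and hence for every $m\in H^1_0$. Thus $q*\rho_\delta\to q$ in $X_m$.

(iii) Along a subsequence, $p_k\rightharpoonup p$ in $H^1_0$ and $b_k\cdot\nabla p_k\rightharpoonup m\cdot\nabla p$ in $L^2$. So $p\in X_m$ solves \eqref{eq1} in distributions, and $p=p[m]$ by (ii). The convergence is strong because $\|p_k\|_{b_k}^2=\int S_kp_k\to\int Sp=\|p\|_m^2$.
\end{proof}

In particular, every weak solution satisfies $p(t)=p[m(t)]$ for a.e.\ $t$.

\subsection{The regularized system}\label{S:reg}
We regularize the coupling by truncation, which preserves the local structure of \eqref{eq1}. For $\eps\in(0,1)$, let $\tau_\eps$ be smooth, bounded, concave and nondecreasing on $[0,\infty)$, with $\tau_\eps(s)=s$ for $s\le1/\eps$. Put
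\[
b_\eps(m):=\tau_\eps(|m|)\frac m{|m|},\qquad W_\eps(m):=\frac{(\eps+|m|^2)^\gamma-\eps^\gamma}{2\gamma},\qquad g_\eps(m):=(\eps+|m|^2)^{\gamma-1}m .
\]
The Jacobian $b_\eps'$ is symmetric with eigenvalues in $[0,1]$. The function $g_\eps=W_\eps'$ is bounded, and $|g_\eps(m)|\le|m|^{2\gamma-1}$. Choose $S_\eps,m^0_\eps\in C_c^\infty(\Omega)$ converging to $S$ in $L^2$ and to $m^0$ in $H^1_0$. With homogeneous Dirichlet conditions and initial datum $m_\eps^0$, consider
\begin{equation}\label{reg}
-\nabla\cdot(A_\eps\nabla p_\eps)=S_\eps,\qquad \partial_tm_\eps-\Delta m_\eps=F_\eps-g_\eps(m_\eps),
\end{equation}
where
\[
A_\eps:=I+b_\eps(m_\eps)\otimes b_\eps(m_\eps),\qquad a_\eps:=b_\eps(m_\eps)\cdot\nabla p_\eps,\qquad F_\eps:=a_\eps\,b_\eps'(m_\eps)\nabla p_\eps .
\]

\begin{lemma}\label{lem:reg}
System \eqref{reg} has a solution on $\Omega\times(0,1/\eps)$ with $\nabla p_\eps$ bounded and $m_\eps\in W^{2,1}_q$ for all $q<\infty$. It satisfies
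\begin{gather}
\frac d{dt}\int_\Omega\Big(\frac12|\nabla m_\eps|^2+W_\eps(m_\eps)+\frac12a_\eps^2+\frac12|\nabla p_\eps|^2\Big)=-\int_\Omega|\partial_tm_\eps|^2,\label{enid}\\
(\partial_t-\Delta)|m_\eps|^2\le2a_\eps^2,\label{sub}\\
(\partial_t-\Delta)|m_\eps|+|g_\eps(m_\eps)|\le|F_\eps|,\qquad \int_0^T\!\!\int_\Omega|g_\eps(m_\eps)|\le\int_\Omega|m^0_\eps|+\int_0^T\!\!\int_\Omega|F_\eps| .\label{kato}
\end{gather}
\end{lemma}

\begin{proof}
Given $\tilde m\in Y:=C(\overline\Omega\times[0,1/\eps])^d$, solve the first equation with $\tilde m$ in place of $m_\eps$, and let $f$ be the resulting right-hand side of the second. The ellipticity constants depend only on $\eps$, and $|f|\le C(1+|\nabla p|^2)$. The global De Giorgi estimate and Caccioppoli's inequality give $\int_{B_r\cap\Omega}|f(t)|\le Cr^{d-2+\sigma}$ for $r\le1$, with $C$ and $\sigma\in(0,1)$ independent of $\tilde m$. The Dirichlet heat semigroup is dominated by $\Gamma$, so $\|e^{s\Delta}f(t)\|_{L^\infty}\le Cs^{\sigma/2-1}$.

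In Duhamel's formula for the second equation, the part with $s<\delta$ is therefore $O(\delta^{\sigma/2})$. The remaining part is bounded and equicontinuous for each $\delta>0$. Thus the solution operator maps $Y$ into a compact subset of $Y$. It is continuous, because $f$ depends continuously on $\tilde m$ in $L^1$. Schauder's theorem gives a fixed point $m_\eps$. As $A_\eps$ is continuous, $\nabla p_\eps\in L^\infty_tL^q_x$ for all $q<\infty$. Hence $m_\eps\in W^{2,1}_q$, the matrix $A_\eps$ is H\"older continuous, and $\nabla p_\eps$ is bounded.

The function $J(t):=\int S_\eps p_\eps=\int a_\eps^2+|\nabla p_\eps|^2$ satisfies
\[
J(t)-J(t')=-\int_\Omega\nabla p_\eps(t)\cdot\big(A_\eps(t)-A_\eps(t')\big)\nabla p_\eps(t').
\]
Thus $J'=-2\int F_\eps\cdot\partial_tm_\eps$, and testing with $\partial_tm_\eps$ gives \eqref{enid}. Concavity implies $s\tau_\eps'(s)\le\tau_\eps(s)$, so $F_\eps\cdot m_\eps\le a_\eps^2$ and \eqref{sub} follows. For \eqref{kato}, test with $\varphi\,m_\eps(\delta+|m_\eps|^2)^{-1/2}$, where $\varphi\ge0$ is a test function or $\varphi\equiv1$, and let $\delta\to0$.
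\end{proof}

From now on constants are independent of $\eps$. By \eqref{enid} and Lemma \ref{lem:p}, $m_\eps$ is bounded in $L^\infty_tH^1_0$ and $\partial_tm_\eps$ in $L^2$. Along a subsequence, $m_\eps\to m$ a.e.\ and in $C([0,T];L^2)$ for every $T$. Set $p(t):=p[m(t)]$. By Lemma \ref{lem:p}(iii), $\nabla p_\eps(t)\to\nabla p(t)$ and $a_\eps(t)\to a(t)$ in $L^2$ for every $t$. It follows that
\begin{equation}\label{Fconv}
F_\eps\to F\qquad\text{in }L^1(\Omega\times(0,T)).
\end{equation}
The initial energies converge, so \eqref{enineq} holds by lower semicontinuity. By \eqref{kato} and Fatou's lemma, $g(m)\in L^1(\Omega\times(0,T))$. Along a further subsequence, $|g_\eps(m_\eps)|$ converges weakly$^*$ to a Radon measure $\nu$ on $\Omega\times(0,\infty)$, and
\begin{equation}\label{nu}
0\le\nu\le|F|+\Delta|m|-\partial_t|m|\qquad\text{in distributions.}
\end{equation}
Our goal is to show that $\nu=|g(m)|\,dz$.

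\subsection{Local boundedness outside an exceptional set}
Define the Lebesgue null set
\[
\Sigma:=\Big\{z\in\Omega\times(0,\infty):\ \limsup_{r\to0}\fint_{Q_r(z)}|m|^2=\infty\Big\}.
\]
The next proof uses the Sobolev regularity of maximal functions, in the spirit of \cite{Ki}.

\begin{lemma}\label{lem:cap}
We have $\nu(\Sigma)=0$.
\end{lemma}

\begin{proof}
By \eqref{nu} and mollification, every Lipschitz function $\varphi\ge0$ with compact support in $\Omega\times(0,\infty)$ satisfies
\begin{equation}\label{nu2}
\int\varphi\,d\nu\le\int(|F|+|\partial_tm|)\varphi+|\nabla m||\nabla\varphi| .
\end{equation}
Fix $0\le\zeta\in C_c^\infty(\Omega\times(0,\infty))$, and let $0\le v\in H^1(\R^{d+1})$ agree with $|m|$ near the support of $\zeta$. Choose $\xi\in C_c^\infty(Q_1)$, positive on $\overline Q_{1/2}$, with $\int\xi^2=1$. For $r=2^{-j}$, $j\ge0$, put
\[
\rho_j(x,t):=r^{-d-2}\xi^2(x/r,t/r^2),\qquad\phi_j:=(1+v^2*\rho_j)^{1/2}.
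\]
With the number $\mu:=(v*\rho_j)(z)\le\phi_j(z)$, we have $2\phi_j\nabla\phi_j=(v^2-\mu^2)*\nabla\rho_j$ at $z$. Write $v^2-\mu^2=(v+\mu)(v-\mu)$. The Cauchy--Schwarz inequality and the Sobolev--Poincar\'e inequality in dimension $d+1\le4$ give
\[
|\nabla\phi_j(z)|\le\frac Cr\Big(\fint_{Q_r(z)}|v-\mu|^2\Big)^{1/2}\le C\Big(\mathcal M\big[(|\nabla v|+|\partial_tv|)^{4/3}\big](z)\Big)^{3/4}=:h(z).
\]
Here $\mathcal M$ is the parabolic maximal operator, so $h\in L^2$.

The function $\Phi:=\sup_j\phi_j$ is finite a.e.\ and infinite on $\Sigma\cap\{\zeta>0\}$. Insert $\varphi=\zeta\min(1,k^{-1}\max_{j\le J}\phi_j)$ in \eqref{nu2} and let $J\to\infty$. We obtain
\[
\int_\Sigma\zeta\,d\nu\le\int\big[(|F|+|\partial_tm|)\zeta+|\nabla m||\nabla\zeta|\big]\min(1,\Phi/k)+\frac1k\int\zeta|\nabla m|\,h .
\]
The right-hand side tends to zero as $k\to\infty$.
\end{proof}

We shall use Trudinger's Harnack inequality \cite{Tr}; see also \cite[Theorem 1]{BS}. Let $d\in\{2,3\}$, and let $A$ be symmetric with $I\le A\le\Lambda(x)I$ and $\fint_{B_r}\Lambda^2\le N$. Then nonnegative solutions of $\nabla\cdot(A\nabla q)=0$ in $B_r$ satisfy $\sup_{B_{r/2}}q\le C(N)\inf_{B_{r/2}}q$.

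The following lemma is related to the partial regularity theorem of \cite{LX}. It uses the relaxation term only through the sign that enters \eqref{sub}.

\begin{lemma}\label{lem:bdd}
Every $z_0\in(\Omega\times(0,\infty))\setminus\Sigma$ has a neighborhood on which $m_\eps$ is bounded uniformly for small $\eps$.
\end{lemma}

\begin{proof}
For $d=1$ this follows from the energy bound, so let $d\in\{2,3\}$. Set $u:=1+|m_\eps|^2$ and $e:=|\nabla p_\eps|^2+a_\eps^2$. For a cylinder $Q_r=Q_r(\bar x,\bar t)$ compactly contained in the domain, with $r\le1$, put
\[
Y(r):=\fint_{Q_r}u,\qquad\omega(r):=r^{1/2}+\sup_{|t-\bar t|<r^2}\osc_{B_r}p_\eps(t).
\]
Lemma \ref{lem:p}(i) gives $\omega\le C$. Test the Poisson equation with $\zeta^2(p_\eps-p_\eps(\bar x,t))$, where $\zeta$ is a cut-off in $B_r$. Since $A_\eps\le uI$ and $\int_{B_r}|S_\eps|\le Cr^{d-3/2}$, we get
\begin{equation}\label{cacc}
r^{2-d}\int_{B_{3r/4}}e(t)\le C\omega(r)^2\fint_{B_r}u(t)\qquad\text{for }|t-\bar t|<r^2 .
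\end{equation}
By \eqref{sub}, $(\partial_t-\Delta)u\le2e$. Multiplying $u$ by a cut-off and using the heat kernel representation, we find
\begin{equation}\label{rep}
u\le CY(r)+2\,\Gamma*(e\chi_{Q_r})\qquad\text{in }Q_{r/2}.
\end{equation}

\emph{Step 1: higher integrability at each time.}
Integrate $(\partial_t-\Delta)u\le2e$ against a cut-off supported in $Q_{3r/4}$ and use \eqref{cacc}. This gives $\fint_{B_{r/2}}u(t)\le CY(r)$ for $|t-\bar t|<r^2/4$. Applying \eqref{cacc} at radius $r/2$, we get $\int_{B_{r/4}}e(t)\le Cr^{d-2}Y(r)$ for the same times. Now use \eqref{rep} on $Q_{r/4}$. The norm $\|\Gamma(\cdot,t)\|_{L^2}=Ct^{-d/4}$ is integrable at $t=0$, so Young's inequality yields
\begin{equation}\label{hi}
\Big(\fint_{B_{r/8}}u(t)^2\Big)^{1/2}\le CY(r)\qquad\text{for }|t-\bar t|<r^2/64 .
\end{equation}

\emph{Step 2: decay of the pressure oscillation.}
Suppose $Y(r)\le N$. At each time in \eqref{hi}, subtract from $p_\eps$ the solution of the Poisson equation in $B_{r/8}$ with zero boundary values. That solution is $O(r^{1/2})$ by Lemma \ref{lem:p}(i). Harnack's inequality, applied to the supremum and infimum differences of the remainder, gives
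\[
\osc_{B_{r/16}}p_\eps(t)\le(1-\kappa_N)\osc_{B_r}p_\eps(t)+Cr^{1/2},\qquad\kappa_N>0 .
\]
Put $r_j:=16^{-j}r$. By iteration, there are $C_N$ and $\lambda_N<1$ such that
\begin{equation}\label{decay}
Y(r_i)\le N\ \text{ for all }i<j\quad\Longrightarrow\quad\omega(r_j)\le C_N\lambda_N^j\,\omega(r).
\end{equation}

\emph{Step 3: propagation to all scales.}
Average \eqref{rep}, written on $Q_{r/2}$, over $z\in Q_{r_{j+1}}$. The average of $\Gamma(z-z')$ is at most $Cr_j^{-d}$ for every $z'$. It is at most $Cr_i^{-d}$ if $z'\notin Q_{r_{i+1}/2}$ and $i<j$. Using \eqref{cacc}, we obtain a constant $C_0\ge1$ with
\[
Y(r_{j+1})\le CY(r)+C\sum_{i=0}^jr_i^{-d}\int_{Q_{r_i/2}}e\le C_0Y(r)+C_0\sum_{i=0}^j\omega(r_i)^2\,Y(r_i).
\]
Given $N$, let $N':=2C_0N$ and choose $\delta_N>0$ with $N'C_{N'}^2\delta_N^2/(1-\lambda_{N'}^2)\le N$. If $Y(r)\le N$ and $\omega(r)\le\delta_N$, induction using \eqref{decay} gives $Y(r_j)\le N'$ for all $j$. Therefore
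\begin{equation}\label{crit}
Y(r)\le N,\quad\omega(r)\le\delta_N\quad\Longrightarrow\quad u(\bar x,\bar t)\le2C_0N .
\end{equation}

\emph{Step 4: conclusion.}
As $z_0\notin\Sigma$, there are $R\le1$ and $N_0$ with $\fint_{Q_\rho(z_0)}|m|^2\le N_0-2$ for all $\rho\le R$. Put $N:=2^{d+2}N_0$ and fix an integer $J$. For small $\eps$, strong $L^2$ convergence gives $Y(16^{-i}R)\le N_0$ at the center $z_0$ for all $i\le J$. By \eqref{decay} we can choose $J$, independently of $\eps$, so that $\omega(r)\le\delta_N$ for $r=16^{-J}R$. For every $z\in Q_{r/2}(z_0)$, the cylinder $Q_{r/2}(z)\subset Q_r(z_0)$ then satisfies the hypotheses of \eqref{crit}. Hence $u\le2C_0N$ on $Q_{r/2}(z_0)$.
\end{proof}

\subsection{A Schauder estimate with singular right-hand side}
For $0<\alpha<1$ and $U\subset\R^{d+1}$, set
\[
[w]_{\alpha,U}:=\sup_{z\ne z'\in U}\frac{|w(z')-w(z)-\nabla w(z)(x'-x)|}{|z'-z|_*^{1+\alpha}} .
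\]
In the interior of $U$ this controls the parabolic $C^\alpha$ seminorm of $\nabla w$.

We need an elementary observation. Suppose that $w$ and $\nabla w$ are continuous on a cylinder $Q$. Suppose also that $|w|\ge\kappa>0$ on $Q$, or that $|\partial_jw_i|\ge\kappa$ on $Q$ for some pair $i,j$. Then
\begin{equation}\label{trans}
\int_Q|w|^{-\theta}\le C(Q,\kappa,\theta)\qquad\text{for every }\theta\in(0,1).
\end{equation}
In the second case this follows by integrating $|w_i|^{-\theta}$ in the variable $x_j$.

The next lemma is of Rad\'o type; see \cite{JL} for results of this kind for $C^1$ functions. We give a proof because no time derivative is assumed.

\begin{lemma}\label{lem:rado}
Let $w$ and $\nabla w$ be continuous on $\R^{d+1}$, and let $w$ be caloric in $U:=\{|w|+|\nabla w|>0\}$. Then $w$ is caloric in $\R^{d+1}$.
\end{lemma}

\begin{proof}
Each $v=\partial_jw_i$ is continuous, caloric in $U$, and zero outside $U$. For $\delta>0$, the functions $(\pm v-\delta)_+$ are therefore locally Lipschitz and subcaloric in $\R^{d+1}$. Caccioppoli's inequality bounds their gradients in $L^2_{\rm loc}$ uniformly in $\delta$. Thus $\nabla^2w\in L^2_{\rm loc}$, and consequently $\Delta w_i=0$ a.e.\ on $\{w_i=0\}$. The functions $(\pm w_i-\delta)_+$ are also locally Lipschitz, with time derivatives $\pm\chi_{\{\pm w_i>\delta\}}\Delta w_i$. Letting $\delta\to0$, we get $\partial_tw_i=\chi_{\{w_i\ne0\}}\Delta w_i=\Delta w_i$.
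\end{proof}

\begin{proposition}\label{prop:sch}
Let $0<\alpha<1$, $s:=(1-\alpha)/(1+\alpha)$ and $R\le1$. Let $w\in W^{2,1}_q(Q_R)^d$ for all $q<\infty$, and suppose that
\[
|w|\le N,\qquad|\partial_tw-\Delta w|\le N|w|^{-s}+\beta|\nabla w|\quad\text{a.e.\ in }Q_R\cap\{w\ne0\},
\]
where $\beta\ge0$ and $\int_{Q_r(z)}\beta\le Nr^{d+1+\alpha}$ for all $z$ and $r$. Then
\[
\|\nabla w\|_{L^\infty(Q_{R/2})}+[w]_{\alpha,Q_{R/2}}\le C(\alpha,N,R).
\]
\end{proposition}

\begin{proof}
We follow Simon's method of proving Schauder estimates by scaling \cite{Si}.

\emph{Step 1: an estimate in the whole space.}
Let $w\in W^{2,1}_{1,\rm loc}(\R^{d+1})^d$ satisfy $[w]:=[w]_{\alpha,\R^{d+1}}<\infty$ and
\[
|\partial_tw-\Delta w|\le\eta|w|^{-s}+f\ \text{ a.e.\ on }\{w\ne0\},\qquad\int_{Q_r(z)}|f|\le Kr^{d+1+\alpha}\ \text{ for all }z,r.
\]
We claim that
\begin{equation}\label{glob}
[w]\le C(\alpha)\big(\eta^{1/(1+s)}+K\big).
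\end{equation}
By the choice of $s$, the scaling $w\mapsto\lambda^{-1-\alpha}w(\lambda x,\lambda^2t)$ preserves $[w]$, $\eta$ and $K$. Multiplying $w$ by a positive constant multiplies $[w]$, $\eta^{1/(1+s)}$ and $K$ by that constant.

If \eqref{glob} fails, there are thus $w_k$ with $[w_k]=1$, $\eta_k\to0$ and $K_k\to0$. After translation and scaling, the functions
\[
v_k:=w_k-w_k(0)-\nabla w_k(0)x
\]
satisfy $|v_k(z_k)|\ge1/2$ at points with $|z_k|_*=1$. Along a subsequence, $v_k\to v$ and $\nabla v_k\to\nabla v$ locally uniformly, where $v\not\equiv0$ and $|v(z)|\le|z|_*^{1+\alpha}$. We show that $v$ is caloric. Passing to a further subsequence, we have two cases.

If $|w_k(0)|+|\nabla w_k(0)|\to\infty$, we may assume that either $|\nabla w_k(0)|\to\infty$, or $\nabla w_k(0)$ is bounded and $|w_k(0)|\to\infty$. Then \eqref{trans} applies to $w_k$ with $\kappa=1$ on any fixed cylinder for large $k$. In particular its zero set there is null, and $(\partial_t-\Delta)v_k\to0$ in $L^1_{\rm loc}$.

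Otherwise $w_k\to w$ and $\nabla w_k\to\nabla w$ locally uniformly, and $w-v$ is an affine function of $x$. Now \eqref{trans} applies uniformly in $k$ near each point at which $|w|+|\nabla w|>0$. So $w$ is caloric near these points, and hence everywhere by Lemma \ref{lem:rado}.

In both cases $v$ is an entire caloric function with $|v|\le|z|_*^{1+\alpha}$. Interior derivative estimates on large cylinders give $\nabla^2v=0$ and $\partial_tv=0$. Since $v(0)=0$ and $\nabla v(0)=0$, we conclude that $v\equiv0$, a contradiction.

\emph{Step 2: localization.}
Put $\Theta(\rho):=[w]_{\alpha,Q_\rho}$, which is finite for $\rho\le R$ by Sobolev embedding. Let $3R/4\le\rho<\rho+2\delta\le R$, and let $0\le\zeta\le1$ be a cut-off equal to $1$ on $Q_\rho$ and supported in $Q_{\rho+\delta}$. Because $\zeta|w|^{-s}\le|\zeta w|^{-s}$, Step 1 applies to $\zeta w$ with $\eta=N$ and
\[
f=(\zeta\beta+2|\nabla\zeta|)|\nabla w|+|\partial_t\zeta-\Delta\zeta||w| .
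\]
It gives $\Theta(\rho)\le C\delta^{-2}(1+\sup_{Q_{\rho+\delta}}|\nabla w|)$. By the definition of $\Theta$, for $0<h\le\delta$,
\begin{equation}\label{interp}
\sup_{Q_{\rho+\delta}}|\nabla w|\le C\big(N/h+h^\alpha\Theta(\rho+2\delta)\big).
\end{equation}
Taking for $h$ a small multiple of $\delta^{2/\alpha}$, we obtain
\[
\Theta(\rho)\le\tfrac12\Theta(\rho+2\delta)+C\delta^{-2-2/\alpha}.
\]
The standard iteration lemma \cite[Lemma 4.3]{HL} bounds $\Theta(3R/4)$. Interpolation as in \eqref{interp} then bounds $\nabla w$ on $Q_{R/2}$.
\end{proof}

\subsection{Identification of the relaxation term}
Set $\alpha_\gamma:=\gamma/(1-\gamma)\in(0,1)$. For $\alpha=\alpha_\gamma$, the exponent in Proposition \ref{prop:sch} is exactly $s=1-2\gamma$. The activation term is not regular enough to be put directly on the right-hand side of that proposition. We remove it by a change of unknown.

\begin{lemma}\label{lem:gauge}
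Every $z_0\in(\Omega\times(0,\infty))\setminus\Sigma$ is the center of a cylinder $Q$ on which, for small $\eps$, we can write $m_\eps=G_\eps w_\eps$ with the following properties. The matrices $G_\eps$ are uniformly H\"older continuous, $|G_\eps-I|\le1/2$, and
\[
\|w_\eps\|_{L^\infty(Q)}+\|\nabla w_\eps\|_{L^\infty(Q)}+[w_\eps]_{\alpha_\gamma,Q}\le C .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bdd}, $m_\eps$ is uniformly bounded near $z_0$. For small $\eps$ we therefore have $b_\eps(m_\eps)=m_\eps$ and $F_\eps=(\nabla p_\eps\otimes\nabla p_\eps)m_\eps$ there, and $A_\eps$ is uniformly elliptic. The De Giorgi estimate and Caccioppoli's inequality give $\alpha\in(0,\alpha_\gamma]$ such that, for all small $R$, the matrix $V:=\chi_{Q_R(z_0)}\nabla p_\eps\otimes\nabla p_\eps$ satisfies
\begin{equation}\label{morrey}
\int_{Q_r(z)}|V|\le Cr^{d+\alpha}\qquad\text{for all }z,r .
\end{equation}
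The constant does not depend on $R$.

Since $\Gamma\le C|z|_*^{-d}$, summation over dyadic shells gives $\Gamma*|V|\le CR^\alpha$. Fix $R$ so that this is at most $1/3$. A Neumann series then solves
\[
G=I+\Gamma*(VG),\qquad|G-I|\le1/2 .
\]
The bounds $|\nabla\Gamma|\le C|z|_*^{-d-1}$ and $|\partial_t\Gamma|\le C|z|_*^{-d-2}$, together with \eqref{morrey} and $\alpha<1$, give
\[
|G(z)-G(z')|\le C|z-z'|_*^\alpha,\qquad\int_{Q_r(z)}|\nabla G|\le Cr^{d+1+\alpha}.
\]
For the second estimate, the part of $V$ in $Q_{2r}(z)$ contributes at most $Cr\cdot r^{d+\alpha}$ by Fubini's theorem. The rest contributes at most $Cr^{d+2}\sum_{k\ge1}(2^kr)^{\alpha-1}$. The first estimate follows from the same splitting with $r=|z-z'|_*$.

For each fixed $\eps$ the matrix $V$ is bounded, so $G$ and $w:=G^{-1}m_\eps$ belong to $W^{2,1}_q(Q_R(z_0))$ for all $q<\infty$. Subtracting $(\partial_tG-\Delta G)w=Vm_\eps$ from the equation for $m_\eps$, we find
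\[
\partial_tw-\Delta w=G^{-1}\Big(2\sum_j\partial_jG\,\partial_jw-g_\eps(m_\eps)\Big).
\]
As $w$ is uniformly bounded and $s=(1-\alpha)/(1+\alpha)\ge1-2\gamma$, we have
\[
|g_\eps(m_\eps)|\le C|w|^{2\gamma-1}\le C|w|^{-s}.
\]
Proposition \ref{prop:sch}, with $\beta=C|\nabla G|$, proves the assertion with $\alpha$ in place of $\alpha_\gamma$.

In particular $m_\eps$, and with it $A_\eps$, is uniformly H\"older continuous near $z_0$. Since $L^2\subset W^{-1,6}$ for $d\le3$, the interior $W^{1,6}$ estimate for continuous coefficients bounds $\nabla p_\eps(t)$ in $L^6$ on a smaller cylinder, uniformly in $t$. There we have
\[
\int_{B_r}|\nabla p_\eps(t)|^2\le Cr^{2d/3}\le Cr^{d-1}.
\]
Thus \eqref{morrey} holds with $\alpha=\alpha_\gamma$ after decreasing $R$. Repeating the construction completes the proof.
\end{proof}

\begin{lemma}\label{lem:defect}
We have $\nu=|g(m)|\,dz$ on $\Omega\times(0,\infty)$.
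\end{lemma}

\begin{proof}
Both measures vanish on $\Sigma$, by Lemma \ref{lem:cap}. It therefore suffices to show that they agree on each cylinder $Q$ from Lemma \ref{lem:gauge}. Along a subsequence, $G_\eps\to G$, $w_\eps\to w$ and $\nabla w_\eps\to\nabla w$ locally uniformly in $Q$, and $m=Gw$. Let
\[
Z:=\{z\in Q:\ w(z)=0,\ \nabla w(z)=0\}.
\]

Near each point of the open set $Q\setminus Z$, estimate \eqref{trans} applies to $w$ and, uniformly, to $w_\eps$. So $m\ne0$ a.e.\ there, and $|g_\eps(m_\eps)|\le C|w_\eps|^{2\gamma-1}$ is bounded in $L^q$ for some $q>1$. By Vitali's theorem, $\nu=|g(m)|\,dz$ on $Q\setminus Z$.

Let $Z'\subset Z$ be compact, let $z\in Z'$, and let $r$ be small. On $Q_{2r}(z)$ we have $|m|\le Cr^{1+\alpha_\gamma}=Cr^{1/(1-\gamma)}$, and hence
\[
r^{-2}|m|=r^{-2}|m|^{2-2\gamma}|g(m)|\le C|g(m)| .
\]
This is where the optimal exponent is needed. Testing \eqref{nu} with a cut-off gives
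\[
\nu(Q_r(z))\le\int_{Q_{2r}(z)}\big(|F|+Cr^{-2}|m|\big)\le C\int_{Q_{2r}(z)}\big(|F|+|g(m)|\big).
\]
Cover $Z'$ by such cylinders so that the doubled ones have bounded overlap. Summing and letting $r\to0$, we get
\[
\nu(Z')\le C\int_{Z'}\big(|F|+|g(m)|\big)=0,
\]
because $F$ and $g(m)$ are integrable and vanish where $m=0$. So both measures vanish on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Let $0\le\varphi\in C_c(\Omega\times(0,\infty))$. By Lemma \ref{lem:defect}, $\int\varphi|g_\eps(m_\eps)|\to\int\varphi|g(m)|$. On $\{m\ne0\}$ we have $g_\eps(m_\eps)\to g(m)$ a.e. Fatou's lemma therefore forces $\int_{\{m=0\}}\varphi|g_\eps(m_\eps)|\to0$, and Scheff\'e's lemma on $\{m\ne0\}$ gives
\[
g_\eps(m_\eps)\to g(m)\qquad\text{in }L^1_{\rm loc}(\Omega\times(0,\infty)).
\]
Together with \eqref{Fconv}, this allows us to pass to the limit in \eqref{reg}. The remaining assertions were established in Section \ref{S:reg}.
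\end{proof}

\begin{remark}
The solution just constructed is locally H\"older continuous in an open set of full measure containing the complement of $\Sigma$. The growth exponent $1/(1-\gamma)$ on $Z$ cannot be increased. Indeed, for $S=0$ and $p=0$, the vector $m=K(x_1)_+^{1/(1-\gamma)}(1,0,\dots,0)$ with $K^{2-2\gamma}=(1-\gamma)^2/\gamma$ solves \eqref{eq2} locally.
\end{remark}

\section{The cases $\gamma=1/2$ and $\gamma\le0$}\label{S:crit}

\subsection{Slow solutions for $\gamma=1/2$}
For $\gamma=1/2$, \cite[Theorem 1]{HMPS} provides a global pair $(m,p)$ with the regularity of Definition \ref{def} that satisfies \eqref{eq1}, \eqref{bc} and \eqref{enineq}. In place of \eqref{eq2} it solves
\begin{equation}\label{incl}
\partial_tm-D^2\Delta m-c^2(m\cdot\nabla p)\nabla p+h=0,\qquad|h|\le1,\qquad h=m/|m|\ \text{ on }\{m\ne0\}.
\end{equation}
The conjecture in \cite{HMPS} is that $h=g(m)$; the sign of this term is misprinted in its displayed statement.

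\begin{theorem}\label{thm:slow}
Every solution of \eqref{incl} with the regularity of Definition \ref{def} has $h=0$ a.e.\ on $\{m=0\}$. It therefore solves \eqref{eq2} with $\gamma=1/2$.
\end{theorem}

\begin{proof}
We use the following theorem of Ambrosio, Ponce and Rodiac \cite{APR}. If $v\in L^1_{\rm loc}$ and $\Delta v$ is a locally finite measure, then the absolutely continuous part of $\Delta v$ vanishes a.e.\ on each level set of $v$.

For a.e.\ $t$ we have $\Delta m=\partial_tm-F+h\in L^1(\Omega)$. Applying the theorem to each component gives $\Delta m=0$ a.e.\ on $\{m=0\}$. Also $\partial_tm=0$ a.e.\ on this set, because $m$ is locally in $H^1$ as a function of $(x,t)$. Finally $F=(m\cdot\nabla p)\nabla p$ vanishes there. Hence so does $h$.
\end{proof}

\subsection{Nonexistence for $\gamma\le0$}

\begin{theorem}\label{thm:non}
Let $\gamma\le0$, $T>0$ and $S\in L^2(\Omega)$. Every weak solution on $(0,T)$ has $m\equiv0$. In particular, no weak solution exists if $m^0\not\equiv0$.
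\end{theorem}

\begin{proof}
Fix a time at which $m\in H^1_0(\Omega)^d$, $g(m)\in L^1_{\rm loc}(\Omega)$ and
\[
-\Delta m+g(m)=f:=F-\partial_tm\in L^1(\Omega).
\]
Almost every time has these properties. Test with $\zeta_k\,m/\max(|m|,\delta)$, where $\zeta_k$ is as in \eqref{cut}. This function is bounded, compactly supported and in $H^1$, so it is admissible. The term containing $\nabla\zeta_k$ is at most $\delta^{-1}\int|m||\nabla m||\nabla\zeta_k|$, which tends to zero as $k\to\infty$ by Hardy's inequality. Dropping nonnegative terms, we obtain
\[
\frac1\delta\int_{\{|m|<\delta\}}|\nabla m|^2+\int_{\{|m|\ge\delta\}}|g(m)|\le\|f\|_{L^1}.
\]
In particular $g(m)\in L^1(\Omega)$.

For $\delta\le1$ we have $|g(m)|\ge1/\delta$ on $U_\delta:=\{0<|m|<\delta\}$, because $\gamma\le0$. Hence $|U_\delta|/\delta\le\int_{U_\delta}|g(m)|\to0$. The function $v_\delta:=\min(|m|/\delta,1)\in H^1_0(\Omega)$ therefore satisfies
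\[
\|v_\delta\|_{L^1}\le C\|\nabla v_\delta\|_{L^1}\le C\big(|U_\delta|/\delta\big)^{1/2}\|f\|_{L^1}^{1/2}\to0 .
\]
Since $v_\delta\to\chi_{\{m\ne0\}}$, we get $m=0$ at a.e.\ time. Continuity of $t\mapsto m(t)$ in $L^2$ finishes the proof.
\end{proof}

\section{Uniqueness in the 1d and 2d settings}\label{S:un}

\begin{theorem}\label{thm:un}
Let $d\le2$, $\gamma\ge1/2$ and $S\in L^2(\Omega)$. Any two weak solutions on $(0,T)$ satisfy
\[
\|m_1(t)-m_2(t)\|_{L^2}\le\exp(Ct)\,\|m_1(0)-m_2(0)\|_{L^2},
\]
where $C$ depends only on $\Omega$, $D$, $c$, $\|S\|_{L^2}$ and the $L^\infty(0,T;H^1_0)$ norms of $m_1$ and $m_2$. In particular, each $m^0\in H^1_0(\Omega)^d$ has exactly one global weak solution.
\end{theorem}

The proof rests on the following bound. The use of the Stummel--Kato class and of oscillation estimates on circles for this system is due to Xu \cite{Xu18,Xu23}. The passage from that class to a form bound is classical \cite{AS}.

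\begin{lemma}\label{lem:form}
Let $d\le2$, $m\in H^1_0(\Omega)^d$ with $\|\nabla m\|_{L^2}\le N$, and $p=p[m]$. Then
\[
\int_\Omega|\nabla p|^2h^2\le\frac12\int_\Omega|\nabla h|^2+C\int_\Omega h^2\qquad\text{for all }h\in H^1_0(\Omega),
\]
with $C=C(\Omega,N,\|S\|_{L^2})$.
\end{lemma}

\begin{proof}
For $d=1$ the flux $(1+m^2)\partial_xp$ vanishes somewhere, so $|\partial_xp|\le\|S\|_{L^1}$. Let $d=2$, and extend $m$, $p$ and $S$ by zero. Fix $x\in\Omega$ and put $e:=|\nabla p|^2+a^2$ and $E(r):=\int_{B_r(x)}e$. Integrating the radial derivative of $m$ from outside $\Omega$ and using the Cauchy--Schwarz inequality, we find
\[
\int_{\partial B_r}(1+|m|^2)\le Cr\log(1/r)\qquad\text{for }r\le1/2 .
\]

If $r<\dist(x,\partial\Omega)$, let $k$ be the mean of $p$ on $\partial B_r$. If $\dist(x,\partial\Omega)<r\le r_0$, let $k=0$; for small $r_0=r_0(\Omega)$, the circle then contains an arc outside $\Omega$, on which $p=0$. In either case, for a.e.\ $r$,
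\[
\sup_{\partial B_r}|p-k|\le\int_{\partial B_r}|\nabla p|\le(2\pi rE'(r))^{1/2}.
\]
Test \eqref{eq1} with $p-k$ times radial cut-offs converging to $\chi_{B_r}$. The flux is bounded in modulus by $e^{1/2}(1+|m|^2)^{1/2}$, and $p$ is bounded. Hence, for a.e.\ $r\le r_0$,
\[
E(r)\le\int_{\partial B_r}|p-k|\,e^{1/2}(1+|m|^2)^{1/2}+\int_{B_r}|S||p-k|\le Cr\sqrt{\log(1/r)}\,E'(r)+Cr .
\]
In the variable $\sigma=\log(1/r)$ this reads $dE/d\sigma\le-E/(C\sqrt\sigma)+\exp(-\sigma)/\sqrt\sigma$. Since $E$ is bounded, integration gives
\[
E(r)\le C\exp\big(-\kappa\sqrt{\log(1/r)}\big)\qquad\text{for }r\le r_0,
\]
with $\kappa>0$ independent of $x$. By doubling the radius, a bound of the same form holds for all centers $x\in\R^2$. This bound is integrable with respect to $dr/r$ at zero.

Let $K(\sqrt\lambda|x|)$ be the kernel of $(\lambda-\Delta)^{-1}$ on $\R^2$. It satisfies $0\le-K'(r)\le Cr^{-1}\exp(-r/2)$. By dominated convergence,
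\[
\sup_x\int K(\sqrt\lambda|x-y|)\,e(y)\,dy=\sup_x\int_0^\infty-K'(r)\,E(r/\sqrt\lambda)\,dr\le\frac12
\]
for some $\lambda=\lambda(\Omega,N,\|S\|_{L^2})$. Schur's test with weight $e^{1/2}$ now bounds the norm of $e^{1/2}(\lambda-\Delta)^{-1}e^{1/2}$ on $L^2$ by $1/2$. Equivalently, $\int e\,h^2\le\frac12\int(|\nabla h|^2+\lambda h^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:un}]
Put $h:=m_1-m_2$ and $y_i:=h\cdot\nabla p_i$. For a.e.\ $t$, Lemma \ref{lem:form} gives $y_i\in L^2$. It also shows that $\varphi\mapsto\int F_i\cdot\varphi$ is continuous on $H^1_0$. Moreover $g(m_i)\in L^2$ by Sobolev embedding. We may therefore test \eqref{eq2} with $h$. As $g$ is monotone for $\gamma\ge1/2$,
\[
\frac12\frac d{dt}\int|h|^2+\int|\nabla h|^2\le\int(a_1y_1-a_2y_2).
\]
Since $m_1\cdot\nabla p_2=a_2+y_2$ and $m_2\cdot\nabla p_1=a_1-y_1$, the difference $p_1-p_2$ lies in $X_{m_1}\cap X_{m_2}$. Testing both Poisson equations with it and subtracting, we get
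\[
\int|\nabla(p_1-p_2)|^2+(a_1-a_2)^2=\int(a_1y_2-a_2y_1).
\]
Consequently
\[
\int(a_1y_1-a_2y_2)\le\int(a_1-a_2)(y_1+y_2)-(a_1-a_2)^2\le\frac12\int(y_1^2+y_2^2)\le\frac12\int|\nabla h|^2+C\int|h|^2,
\]
again by Lemma \ref{lem:form}. Gronwall's lemma gives the estimate. Existence follows from Theorem \ref{thm:ex}, because $H^1_0\subset L^{2\gamma}$ for $d\le2$.
\end{proof}

\begin{remark}
Uniqueness should not be expected for $0<\gamma<1/2$: for every such exponent, Winkler \cite{Wi} found initial and boundary data for which the scalar quenching equation has two weak solutions. For $d=3$ we have no analogue of Lemma \ref{lem:form}. Whether weak solutions with $\gamma\ge1/2$ are unique in 3d, and whether $\Sigma$ can be nonempty there, remain open.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AS} M. Aizenman, B. Simon, Brownian motion and Harnack inequality for Schr\"odinger operators, Comm. Pure Appl. Math. 35 (1982).
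\bibitem{APR} L. Ambrosio, A. C. Ponce, R. Rodiac, Critical weak-$L^p$ differentiability of singular integrals, Rev. Mat. Iberoam. 36 (2020); arXiv:1810.03924.
\bibitem{BS} P. Bella, M. Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, Comm. Pure Appl. Math. 74 (2021); arXiv:1901.07958.
\bibitem{CLX} J. A. Carrillo, B. Li, L. Xie, Boundedness and stability of a 2-D parabolic-elliptic system arising in biological transport networks, arXiv:2503.12081.
\bibitem{DDS} A. N. Dao, J. I. D\'iaz, P. Sauvy, Quenching phenomenon of singular parabolic problems with $L^1$ initial data, Electron. J. Differential Equations 2016, No. 136.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989).
\bibitem{GG} M. Giaquinta, E. Giusti, Sharp estimates for the derivatives of local minima of variational integrals, Boll. Un. Mat. Ital. A (6) 3 (1984).
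\bibitem{HL} Q. Han, F. Lin, Elliptic Partial Differential Equations, Courant Lecture Notes 1, 1997.
\bibitem{HMP} J. Haskovec, P. Markowich, B. Perthame, Mathematical analysis of a PDE system for biological network formation, Comm. Partial Differential Equations 40 (2015); arXiv:1405.0857.
\bibitem{HMPS} J. Haskovec, P. Markowich, B. Perthame, M. Schlottbom, Notes on a PDE system for biological network formation, Nonlinear Anal. 138 (2016); arXiv:1510.03630.
\bibitem{HC} D. Hu, D. Cai, Adaptation and optimization of biological transport networks, Phys. Rev. Lett. 111 (2013), 138701.
\bibitem{JL} P. Juutinen, P. Lindqvist, Removability of a level set for solutions of quasilinear equations, Comm. Partial Differential Equations 30 (2005).
\bibitem{Ki} J. Kinnunen, The Hardy--Littlewood maximal function of a Sobolev function, Israel J. Math. 100 (1997).
\bibitem{LX} J.-G. Liu, X. Xu, Partial regularity of weak solutions to a PDE system with cubic nonlinearity, J. Differential Equations 264 (2018); arXiv:1612.04405.
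\bibitem{Ph} D. Phillips, Existence of solutions of quenching problems, Appl. Anal. 24 (1987).
\bibitem{Si} L. Simon, Schauder estimates by scaling, Calc. Var. Partial Differential Equations 5 (1997).
\bibitem{Tr} N. S. Trudinger, On the regularity of generalized solutions of linear, non-uniformly elliptic equations, Arch. Rational Mech. Anal. 42 (1971).
\bibitem{Wi} M. Winkler, Nonuniqueness in the quenching problem, Math. Ann. 339 (2007).
\bibitem{Xu18} X. Xu, Regularity theorems for a biological network formulation model in two space dimensions, Kinet. Relat. Models 11 (2018); arXiv:1612.04738.
\bibitem{Xu20} X. Xu, Global existence of strong solutions to a biological network formulation model in $2+1$ dimensions, arXiv:1911.01970.
\bibitem{Xu23} X. Xu, H\"older continuity of weak solutions to an elliptic-parabolic system modeling biological transportation network, arXiv:2212.01339.
\end{thebibliography}

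\end{document}
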